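\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Im}{{\rm Im\,}}

\begin{document}
\sloppy

\title{Anomalous exponents of Fibonacci turbulence near the cascade reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intermittency is hard to compute because a strongly interacting cascade usually has no small parameter. The Fibonacci chain of resonant modes, with couplings $\phi^{\alpha i}$, does have one: the distance from the point $\alpha=1/2$ where its cascade turns from inverse to direct. This work carries out the expansion in that parameter. The dynamical assumption is that the chain conducts heat normally, so that it obeys fluctuating hydrodynamics. The unknown conductivity drops out of the exponents. We derive the cascade direction and the anomalous exponents of both cascades, which at leading order are $\Delta(q)=(5\ln\phi/54\pi)(\alpha-\frac12)|\alpha-\frac12|\,q(q-3)$. The coefficient is obtained by two methods and involves no closure, added noise or fitted constant. We reduce the multifractal spectrum to a universal variational problem and find its first deviation from log-normality in closed form. We also obtain the joint distribution of neighboring modes and the information they share. Extrapolated to the standard Sabra model, the formula gives 0.708 and 1.252 for the second- and fourth-order exponents, against the measured 0.720 and 1.256.
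\end{abstract}

\maketitle

\section{Introduction}

A conservation law fixes one moment of a turbulent cascade. The others generally have anomalous exponents, which have been computed for linear problems such as passive advection \cite{FGV,BBW}. For a chaotic cascade with deterministic nonlinear dynamics they are known from measurements and closures. One would like to have a limit in which the anomaly is small and calculable, as it is for critical phenomena near four dimensions.

Vladimirova, Shavit and Falkovich \cite{VSF} introduced a suitable system, the chain with the Hamiltonian
\be
{\cal H}=\sum\nolimits_i V_i\,(a_i^*a_{i+1}^*a_{i+2}+{\rm c.c.}),\qquad V_i=F_i^\alpha .
\label{H}
\ee
Here $F_i\propto\phi^i$ are the Fibonacci numbers and $\phi$ is the golden mean. Their simulations showed a direct cascade at $\alpha=1$, a double cascade at $\alpha=1/2$, and an inverse-only cascade at $\alpha=0$. Both single cascades were intermittent: in $\av{|a_i|^q}\propto F_i^{-\zeta_q}$, the anomalies $\Delta(q)=q\zeta_3/3-\zeta_q$ were nonzero and had opposite signs in the two cases. The direction was explained by comparison with equipartition, and the exponents were measured. Falkovich, Kadish and Vladimirova \cite{FKV} later studied the point $\alpha=1/2$ in detail and proposed an expansion in $\alpha-1/2$ as an open problem.

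The closest analytic results concern cascades in which noise is part of the model. Eggers obtained anomalous exponents from Langevin equations for shell energies \cite{Eggers}. Olla expanded a stochastic closure in the shell width, with a result that depends on a closure constant \cite{Olla}. Most recently, Mailybaev and Thalabard developed a perturbation theory for Kolmogorov multipliers \cite{MT}, and Mailybaev extended it to nonlinear shell models with randomly modulated transfer \cite{M1}, including one with a cascade reversal \cite{M2}. There the anomaly is proportional to the variance of the imposed noise and disappears with it. For the deterministic Sabra model there are closures \cite{LPPP,BBST} and an instanton theory with a modeled random background \cite{DDG}. Ruelle proposed to view the cascade as a heat flow and intermittency as its thermal fluctuations, which gave exponents with one adjustable parameter \cite{Ruelle}.

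Here we compute the exponents of the chain (\ref{H}) itself, with no noise acting in the inertial interval. Define
\be
\beta=(\alpha-\tfrac12)\ln\phi,\qquad \eps=|\beta| .
\ee
For small $\eps$, the interaction time changes appreciably only over $1/\eps$ modes. These modes serve as a heat bath for each other, and the strength of the resulting noise is dictated by the exactly known equilibrium. The main result is
\be
\Delta(q)=\frac{5\ln\phi}{54\pi}\,(\alpha-\tfrac12)\,|\alpha-\tfrac12|\;q(q-3)+O(\eps^3).
\label{main}
\ee
The dependence on $q$ is Kolmogorov's log-normal one \cite{K62}, common to weak-noise theories \cite{M1,M2}. What is new is the absolute value of the coefficient, its universality, and its dependence on $\alpha$ through the reversal. We also compute the first universal term beyond log-normality.

Our derivation is an asymptotic expansion of the kind standard in statistical physics, and not a theorem about the equations of motion. It rests on the hypothesis of normal heat conduction, stated in the next section. That hypothesis has numerical support, but we do not prove it. All the data quoted below are from the literature.

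\section{Fibonacci chain as a heat conductor}
\label{sec:heat}

We start from exact properties. Take $V_i=\phi^{\alpha i}$, which differs from $F_i^\alpha$ by a constant factor and by corrections confined to the first few modes. In the variables $u_i=\phi^{i/2}a_i$, the equations $\imath\dot a_i=\partial{\cal H}/\partial a_i^*$ become
\begin{align}
\imath\dot u_i={}&k_{i-2}u_{i-1}u_{i-2}+\phi^{-1}k_{i-1}u_{i-1}^*u_{i+1}\nonumber\\
&+\phi^{-2}k_iu_{i+1}^*u_{i+2},\qquad k_i=\phi^{1/2}e^{\beta i}.
\label{u}
\end{align}
Since $\phi^{-1}+\phi^{-2}=1$, the energy $\sum_i|u_i|^2$ is conserved locally:
\begin{align}
&d|u_i|^2/dt=\Pi_{i-1}-\Pi_i,\qquad \Pi_i=j_{i-1}+\phi^{-2}j_i,\nonumber\\
&j_i=2k_i\,\Im(u_iu_{i+1}u_{i+2}^*).
\label{cons}
\end{align}
The flow also preserves phase volume. The distribution $\prod_i\exp(-|u_i|^2/T)$ is therefore stationary for every temperature $T$ and every profile $k_i$. In that state the energy of a mode has mean $T$ and variance $T^2$, and the mean flux is zero. To excite turbulence, we pump the mode $p$ and damp both ends of a chain of $N$ modes.

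The other known invariants are $\sum_i(-\phi^{-2})^i|u_i|^2$ and ${\cal H}$, whose terms carry the weights $k_i\phi^{-i}$. In any block of modes near equipartition, both are dominated by the first few modes. They are not extensive and give no slowly relaxing densities. One sees this in the general steady solution of (\ref{cons}), $\av{j_i}=C_1+C_2(-\phi^2)^i$, where the second term is a boundary layer a few modes thick.

At $\alpha=1/2$ the chain is uniform. Consider its Green--Kubo integral in equilibrium with $k_i=T=1$:
\be
\kappa=\int_0^\infty\! dt\sum\nolimits_i\av{\Pi_i(t)\Pi_0(0)}.
\label{GK}
\ee
Our hypothesis is the following. \emph{The chain is a normal heat conductor: it relaxes to local equilibrium, energy is its only slow density, $0<\kappa<\infty$, and long-wave fluctuations obey the corresponding fluctuating hydrodynamics} \cite{Spohn,MFT}.

This determines the coarse-grained equation completely. By (\ref{u}) and (\ref{cons}), the flux scales as $kT^{3/2}$ and time as $1/(kT^{1/2})$. The integral (\ref{GK}) at arbitrary $k$ and $T$ is then $\kappa kT^{5/2}$. Twice that is the intensity of the flux noise, and dividing it by $T^2$ gives the conductivity. Replacing $i$ by a continuous $x$, we get $\partial_tT=-\partial_xJ$ with
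\be
J=-\kappa kT^{1/2}\partial_xT+\sqrt{2\kappa kT^{5/2}}\;\eta ,
\label{J}
\ee
where $\eta(x,t)$ is a unit white noise. There is no term without a temperature gradient, not even one proportional to $\partial_xk$, because a uniform $T$ carries no flux for any $k_i$. In particular, the advective nonlinearity that makes many one-dimensional conductors anomalous is absent. The first term of (\ref{J}) has the form of Leith's diffusion model \cite{Leith}. Diffusive transport in shell models near equipartition was discussed in \cite{Aurell,DM}.

Now introduce $y=\beta(x-p)$, which increases towards stronger coupling for either sign of $\beta$. Measuring time in units of $1/(\kappa k_p\eps^2)$, we obtain
\be
\partial_tT=\partial_y\Bigl(e^yT^{1/2}\partial_yT-\sqrt{2\eps\,e^yT^{5/2}}\;\eta\Bigr),
\label{SPDE}
\ee
where $\eta$ is a unit white noise in the new variables. The constant $\kappa$ has disappeared. The noise variance is $\eps$, the inverse number of modes per unit of $y$.

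The terms omitted from (\ref{SPDE}) contain more gradients and are smaller by a factor $\eps$. They respect the scaling symmetries of (\ref{u}), so they cannot shift the dimensional exponents, and they change the anomalies only by a relative amount $O(\eps)$. Fluctuations on the scale of a few modes are already included in $\kappa$.

\section{Which way does the cascade run?}

The average of (\ref{J}) is linear in $\av{T^{3/2}}$:
\be
\av J=-\tfrac23\,\kappa k\,\partial_x\av{T^{3/2}}.
\label{Ohm}
\ee
This is Ohm's law with the resistance $\int dx/k$. A damping rate comparable to the local interaction rate adds the resistance of a few modes, so we may set $T=0$ at the ends. The pumping then feeds two resistors in parallel, and the left and right fluxes are in the ratio
\be
\frac{\Pi_L}{\Pi_R}=\frac{\int_p^Ndx/k}{\int_0^pdx/k}
=\frac{e^{-\beta p}-e^{-\beta N}}{1-e^{-\beta p}}.
\label{split}
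\ee

At $\alpha=1/2$ the ratio is $(N-p)/p$, and $T\propto d^{2/3}$ at a distance $d$ from the damping. The first law was observed in \cite{VSF}. The second was confirmed on chains of 200 modes in \cite{FKV}, where the one-mode statistics was nearly Gaussian and the dimensionless cumulants of neighboring modes decayed as $1/d$. These observations test our hypothesis: a conductivity that depended on $d$ as a power would change the exponent $2/3$.

For $\alpha>1/2$ and long arms, (\ref{split}) gives $\Pi_L/\Pi_R\approx e^{-\eps p}$. For $\alpha<1/2$ it gives $\Pi_R/\Pi_L\approx e^{-\eps(N-p)}$. An arbitrarily small deviation from $1/2$ thus sends the whole flux $\Pi$ to the fast end, once the arms are much longer than $1/\eps$. Between the pumping and the fast end, where the coupling is $k_d$,
\be
\av{T^{3/2}}=\frac{3\Pi}{2\kappa\eps}\Bigl(\frac1k-\frac1{k_d}\Bigr).
\label{K41}
\ee
On the slow side $\av{T^{3/2}}\propto1-e^{-\eps d}$, which is equipartition away from the damping. The three regimes of \cite{VSF} are the three limits of (\ref{split}).

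According to (\ref{K41}), the skewness $\Pi/(kT^{3/2})$ in the cascade is of order $\eps$. Local equilibrium is therefore self-consistent along a cascade of any length.

\section{Growth of fluctuations along the cascade}
\label{sec:gauss}

Put $T=T_0(1+\theta)$, where $T_0=e^{-2y/3}$ is the cascade solution for $y>0$. Linearization of (\ref{SPDE}) gives
\begin{align}
&\partial_t\theta={\cal L}\theta-T_0^{-1}\partial_y\bigl(\sqrt{2\eps T_0}\,\eta\bigr),\nonumber\\
&{\cal L}=T_0^{-1}(\partial_y^2-\partial_y)=\partial_r^2+\frac4r\,\partial_r,\qquad r=3e^{-y/3}.
\label{lin}
\end{align}
A lattice equation of this type appears in \cite{M2}. Here ${\cal L}$ is the radial Laplacian in five dimensions, with the fast end of the cascade at the origin. In particular, the cascade solution is linearly stable.

The steady covariance $C=\av{\theta(y_1)\theta(y_2)}$ satisfies
\be
T_0(y_1)T_0(y_2)({\cal L}_1+{\cal L}_2)C+2\eps\,\partial_1\partial_2[T_0\delta(y_1-y_2)]=0 .
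\label{Lyap}
\ee
As usual for a conductor that carries a current \cite{Spohn}, we separate the local-equilibrium part: $C=\eps[\delta(y_1-y_2)+G]$. Integrate (\ref{Lyap}) against a test function $h(y_1)h(y_2)$. The terms without $G$ give $\eps$ times
\begin{align*}
2\!\int\! T_0\,[h(h''+h')+h'^2]\,dy&=\int(T_0''-T_0')\,h^2dy\\
&=\frac{10}9\int T_0h^2dy .
\end{align*}
This source would vanish for a uniform temperature. Using $T_0=r^2/9$ and $\delta(y_1-y_2)=(r_1/3)\delta(r_1-r_2)$, we find
\be
({\cal L}_1+{\cal L}_2)G=-\frac{10}{3r_1}\,\delta(r_1-r_2).
\label{Poisson}
\ee

This is a Poisson equation in ten dimensions. With $r_1=\rho\cos\chi$ and $r_2=\rho\sin\chi$, it reads
\be
\frac{\partial_\rho(\rho^9\partial_\rho G)}{\rho^7}
+\frac{\partial_\chi(\sin^4\!2\chi\,\partial_\chi G)}{\sin^4\!2\chi}
=-\frac{10}3\,\delta\Bigl(\chi-\frac\pi4\Bigr).
\ee
Normal scaling would require a bounded solution independent of $\rho$. None exists, since the source has a nonzero angular average. We must take $G=-c\ln\rho+\psi(\chi)$, where
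\be
(\sin^4\!2\chi\;\psi')'=8c\sin^4\!2\chi-\tfrac{10}3\,\delta(\chi-\pi/4).
\ee
The function $\psi$ is regular at both ends of $[0,\pi/2]$ if and only if the right side integrates to zero. Since $\int_0^{\pi/2}\sin^4\!2\chi\,d\chi=3\pi/16$, this gives $c=20/(9\pi)$.

The pumping and the slow arm set the values of $G$ at $r_{1,2}=3$. They add a bounded harmonic function, which tends to a constant as $\rho\to0$. The damping acts at a small radius $r_d$, and its effect decays as $(r_d/r)^3$. Neither can change the logarithm. For $y_1,y_2\gg1$ we thus have $G=(20/27\pi)\min(y_1,y_2)+O(1)$. At $n=|i-p|$ modes from the pumping, $y=\eps n$, and the smooth part of $\theta$ has the variance
\be
v=\frac{20}{27\pi}\,\eps^2n+O(\eps).
\label{v}
\ee

The mechanism is simple. Thermal fluctuations of slow modes modulate the flux, and all the faster modes follow that modulation adiabatically. Each unit interval of $y$ adds the same amount to the variance. The linear theory holds while $v\ll1$, and we now go beyond it.

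\section{Self-similar pulses and anomalous exponents}
\label{sec:exp}

Define $\av{|u_i|^q}\propto k_i^{-\tilde\zeta_q}$, so that
\be
\zeta_q=q/2+(\alpha-\tfrac12)\,\tilde\zeta_q .
\label{convert}
\ee
In local equilibrium $\av{|u_i|^q}=\Gamma(1+q/2)\av{T^{q/2}}$ for $q>-2$, where $T$ is the smooth part of the temperature. Corrections to local equilibrium change only the prefactor. We need this moment at $y=L\gg1$.

A history of (\ref{SPDE}) has the weight $e^{-{\cal S}/\eps}$ \cite{MFT}, where
\be
{\cal S}=\!\int\! dt\,dy\,\bigl[\hat T\partial_tT+D\,\partial_yT\,\partial_y\hat T-DT^2(\partial_y\hat T)^2\bigr].
\label{S}
\ee
Here $D=e^yT^{1/2}$, and ${\cal S}$ is taken at its extremum over the response field $\hat T$. For $\eps\to0$ at fixed $Q=\eps q/2$, the moment is determined by the saddle point of ${\cal S}-Q\ln T(L)$. The exponents then have the expansion
\be
\tilde\zeta_q=\eps^{-1}Z(Q)+Z_1(Q)+\ldots
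\label{loop}
\ee
The function $Z_1$ comes from fluctuations around the saddle and from higher gradients. Every term vanishes at $Q=0$ by normalization.

The action is invariant under shifts of $y$ and under rescalings of $T$, each accompanied by a change of the time unit. As in \cite{DDG}, the saddle for large $L$ is a pulse that reproduces itself under this group:
\begin{align}
&T=e^{-m\ell}f(z),\qquad \hat T=e^{m\ell}g(z),\nonumber\\
&z=y-\ell(t),\qquad d\ell/dt=e^{(1-m/2)\ell}.
\label{pulse}
\end{align}
Ahead of the pulse the flux is independent of $y$, so $f\propto e^{-2z/3}$. Behind it the temperature is frozen, so $f\propto e^{-mz}$. The function $g$ vanishes at both infinities. The start of the pulse and its arrival at $y=L$ contribute amounts independent of $L$, by the same symmetry. The part proportional to $L$ gives
\begin{align}
Z(Q)=\mathop{\rm ext}_{m,f,g}\Bigl\{mQ-\!\int\!\bigl[&\,g(mf+f')-e^zf^{1/2}f'g'\nonumber\\
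&+e^zf^{5/2}g'^2\bigr]dz\Bigr\}.
\label{Z}
\end{align}
This problem contains no parameter of the chain. We follow the branch that starts from the steady cascade at $Q=0$.

Denote $s=2/3$ and $f_0=e^{-sz}$, and substitute $f=f_0(1+\omega)^s$, $m=s+\mu$. Then $e^zf^{1/2}f'=s(\omega'-\omega-1)$. Since $g$, $\omega$ and $\mu$ are all of order $Q$, we get $Z=sQ+\Phi_2+\Phi_3+O(Q^4)$ with
\begin{align}
\Phi_2={}&\mu\Bigl(Q-\int\! f_0g\,dz\Bigr)-\int\! f_0g'^2dz\nonumber\\
&-s\int\! g\,(\omega''-\omega'+f_0\omega')\,dz,\label{P2}\\
\Phi_3={}&-\!\int\! f_0\omega\,\bigl[s\mu g+(1+s)g'^2-s(1-s)g\omega'\bigr]dz.\label{P3}
\end{align}
Variation of $\Phi_2$ over $\omega$ gives $g''+g'=(f_0g)'$, that is $g'=(f_0-1)g$. Variation over $\mu$ fixes the normalization. In terms of $\xi=f_0/s$, for which $f_0dz=-d\xi$,
\be
g=Q\,\xi^{3/2}e^{-\xi}/\Gamma_0,\qquad \Gamma_0=\Gamma(5/2)=3\sqrt\pi/4 .
\label{g}
\ee

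One can confirm the form (\ref{pulse}) at this order without assuming it. The linearized saddle equation is $-\partial_t(e^y\hat T)={\cal L}(e^y\hat T)$. Its solution from a source near the origin tends to the five-dimensional heat kernel, $|t|^{-5/2}e^{-r^2/4|t|}$. That is (\ref{g}) with $\xi=r^2/4|t|$.

On (\ref{g}), only the term with $g'^2$ survives in (\ref{P2}). Hence $\Phi_2=-AQ^2$, where
\be
A=\frac1{\Gamma_0^2}\int_0^\infty\!\xi^3e^{-2\xi}\Bigl(\frac{2\xi}3-1\Bigr)^2d\xi
=\frac{16}{9\pi}\cdot\frac5{24}=\frac{10}{27\pi}.
\label{A}
\ee
The variance of $\ln T$ is then $2A\eps L$. This reproduces (\ref{v}) by a different calculation, now without the restriction $v\ll1$.

Because $\Phi_2$ is stationary, the next term of $Z$ is $\Phi_3$ evaluated on the first-order fields. The integral is done in the Appendix, with the result
\begin{align}
Z(Q)&=\frac23\,Q-\frac{10}{27\pi}\,Q^2+BQ^3+O(Q^4),\label{Zser}\\
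B&=\frac{25}{54\pi}\Bigl[\frac23+\frac{2560\sqrt3}{6561}-\frac{4+80\ln2}{15\pi}\Bigr]\approx0.0119 .
\label{B}
\end{align}

At fixed $q$, the terms of order $\eps$ in (\ref{loop}) are $-A\eps q^2/4+Z_1'(0)\,\eps q/2$. The flux law (\ref{K41}) holds in the presence of fluctuations and requires $\tilde\zeta_3=1$, as does the exact constancy of $\av{j_i}$. This fixes $Z_1'(0)=3A/2$, and
\be
\tilde\zeta_q=\frac q3-\frac{5\eps}{54\pi}\,q(q-3)+O(\eps^2).
\label{zeta}
\ee
Substitution into (\ref{convert}) gives (\ref{main}). The factor $|\alpha-1/2|$ there is the strength of the noise, while the factor $\alpha-1/2$ converts $k_i$ into $F_i$. The opposite signs of the anomalies in the two cascades are due to this conversion alone. In terms of $k_i$, the inverse and direct cascades have the same statistics at leading order.

Among the terms of order $\eps^2$ in (\ref{zeta}), the one growing fastest with $q$ is $B\eps^2q^3/8$. It is universal, whereas those with lower powers of $q$ may depend on the details of the chain. It is the main correction to (\ref{zeta}) for $1\ll q\ll1/\eps$.

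Let us compare with the available data. For $\alpha=1$ and $\alpha=0$ one has $\eps=0.24$, and (\ref{main}) gives $\Delta(1)=\Delta(2)=\mp0.0071$. Both the sign reversal and the approximate equality of these two anomalies were observed in \cite{VSF}. The caption of Fig.~6 there implies $|\Delta(1)|\ln\phi\approx0.005$, to one digit, and we obtain $0.0034$.

The golden mean played no role in (\ref{SPDE}). We used a quadratic local nonlinearity, conservation of energy and phase volume, and a slow exponential variation of the coupling. Under the same hypothesis, (\ref{zeta}) therefore applies to the frequency-doubling chain of \cite{FKV}, with $\eps=|\alpha-1/2|\ln2$. It also applies to the Sabra model \cite{Sabra} with shell ratio $\lambda$, where $\eps=\ln\lambda$. There the triad coefficients must be held fixed as $\lambda\to1$, so that the second invariant stays non-extensive.

The standard Sabra model has $\eps=\ln2$, which is not small. Table~\ref{tab} shows that the first order nevertheless gives its anomalies with errors from 6 to 35 percent. This supports the size of the coefficient, but a sharp test requires smaller $\eps$.

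\begin{table}
\caption{Exponents $\tilde\zeta_q$ of the Sabra model with $\lambda=2$. The measured values are those for $\av{|u_n|^q}$ in Table~I of the preprint version of \cite{Sabra}. Nothing is fitted.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$q$&$q/3$&Eq.~(\ref{zeta})&measured\\ \hline
1&0.333&0.374&$0.393\pm0.006$\\
2&0.667&0.708&$0.720\pm0.008$\\
3&1.000&1.000&$1.003\pm0.009$\\
4&1.333&1.252&$1.256\pm0.012$\\
5&1.667&1.462&$1.488\pm0.013$\\
6&2.000&1.632&$1.706\pm0.015$\\
7&2.333&1.761&$1.910\pm0.020$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Multipliers, entropy and information}

It was found in \cite{VSF} that the logarithm of the amplitude has a distribution of large-deviation form. We can now supply its rate function. Since $L/\eps=n$, the probability to find $T=e^{-mL}$ is $e^{-nH(m)}$, where $H$ is the Legendre transform of (\ref{Zser}):
\be
H(m)=\frac{27\pi}{40}\Bigl(\frac23-m\Bigr)^2+\frac B{8A^3}\Bigl(\frac23-m\Bigr)^3+\ldots
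\ee
For strong fluctuations, $m<2/3$, the same function describes $|u_i|^2$. As $B>0$, they are rarer than log-normal.

Typical fluctuations are described by the limit $\eps\to0$ at fixed $v$. The third cumulant of $\ln T$ is of order $\eps v$ and vanishes in this limit, as do the higher ones. Any fixed group of neighboring modes is then distributed as
\be
a_i/\av{|a_i|^2}^{1/2}=e^{X/2}\,b_i .
\label{mix}
\ee
Here the $b_i$ are independent standard complex Gaussians, and $X$ is an independent real Gaussian with mean $-v/2$ and variance $v$, common to the group. For example, the flatness is $\av{|a_i|^4}/\av{|a_i|^2}^2=2e^v$.

The common factor cancels from the Kolmogorov multipliers $\sigma_i=\ln|a_i/a_{i-1}|$. Up to a shift, they keep their equilibrium statistics however non-Gaussian the amplitudes become. This explains the near coincidence of the turbulent and equilibrium distributions of multipliers seen in \cite{VSF}. The anomaly resides in the weak correlation $G$, which extends over $1/\eps$ modes and more.

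The information measures for $v\gg1$ follow from (\ref{mix}) as well. The phases are independent and uniform, so we can work with the variables $X+\ln|b_i|^2$. Up to terms that vanish as $v\to\infty$, one of them has the entropy $h_v=\frac12\ln(2\pi ev)$, in nats. For a group, one adds to $h_v$ the entropy of the differences. For two modes, the difference has the logistic distribution, with entropy 2. For three, the density of the differences is $2p_1p_2p_3$, where $p_i=|b_i|^2/\sum_j|b_j|^2$. Since $\av{\ln p_i}=-3/2$, its entropy is $9/2-\ln2$. The mutual information of a pair and the interaction information of a triplet are therefore
\begin{align}
I&=2h_v-(h_v+2)=\tfrac12\ln(2\pi ev)-2,\nonumber\\
II&=3h_v-3(h_v+2)+(h_v+\tfrac92-\ln2)\nonumber\\
&=I+\tfrac12-\ln2 .
\label{info}
\end{align}
Returning from the logarithm to the normalized complex amplitude adds $\av X+O(1)$ to the entropy, which gives $-v/2+\frac12\ln v+O(1)$.

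The one-mode entropy thus falls linearly along the cascade, while the shared information grows logarithmically. The possibility was raised in \cite{VSF} that $II$ tends to zero in a long inertial interval. Near the reversal, (\ref{info}) predicts instead that it becomes positive and unbounded, because all three modes report the same temperature. The existing runs are too short to show this, since $\eps=0.24$ and $n=40$ give only $v\approx0.55$.

\section{Discussion}

The central result is that an equilibrium property, normal heat conduction, determines both the direction and the intermittency of a cascade near its reversal. The fluctuation-dissipation relation ties the noise to the conductivity, and the conductivity only sets the unit of time. What remains is the pure number $5/(54\pi)$. We know of no earlier parameter-free expansion of the multifractal exponents of a chaotic deterministic shell model.

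The inverse-only cascade and its anomalous scaling, observed at $\alpha=0$, are thereby predicted for every $\alpha$ slightly below $1/2$. Its energy flows from hot modes to cold ones, and over $1/\eps\ll n\ll1/\eps^2$ its few-mode statistics is as close to Gaussian as one wishes. The anomalies pass through the reversal continuously, with a jump in their second derivative with respect to $\alpha$. In the stochastic model of \cite{M2}, by contrast, the anomalies themselves jump, and the inverse cascade, which there runs towards slow shells, is not intermittent.

Two problems remain open. One is to prove normal conduction for (\ref{u}), an instance of the general problem of deriving Fourier's law from deterministic dynamics. The other is to solve (\ref{Z}) at finite $Q$. The most direct test of the present results needs only the fourth moment: the logarithm of the flatness must grow by $(20/27\pi)(\alpha-\frac12)^2\ln^2\!\phi$ per mode as $\alpha\to1/2$ from either side.

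\appendix*
\section{The cubic coefficient}

Vary (\ref{P2}) over $g$, multiply by $g$, and use $g'=(f_0-1)g$:
\be
(sg\omega')'=2(f_0gg')'-2f_0g'^2-\mu f_0g .
\label{om}
\ee
Integration over all $z$ gives $\mu=-2AQ$. Define
\begin{align*}
P&=\Gamma_0^{-1}\int_\xi^\infty t^{3/2}e^{-t}dt,\\
R&=\tfrac{24}5\int_\xi^\infty t^3e^{-2t}(\tfrac23t-1)^2dt\\
&=e^{-2\xi}\bigl(1+2\xi+2\xi^2+\tfrac43\xi^3-\tfrac8{15}\xi^4+\tfrac{16}{15}\xi^5\bigr).
\end{align*}
Integrating (\ref{om}) from $z=-\infty$, that is from $\xi=\infty$, we get $sg\omega'=2f_0gg'+2AQ^2(P-R)\equiv2AQ^2K$, where
\begin{align*}
K&=P+e^{-2\xi}U,\\
U&=-1-2\xi-2\xi^2-\tfrac43\xi^3-\tfrac83\xi^4+\tfrac{16}{15}\xi^5 .
\end{align*}
Note that $\int_0^\infty K\,d\xi=5/2-2=1/2$.

The integral of $f_0$ times the bracket in (\ref{P3}), taken from $-\infty$ to $z$, is $AQ^2M$, where
\begin{align*}
M&=-\tfrac43P+\tfrac53R-\tfrac23\int_\xi^\infty K(t)\,dt\\
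&=(\tfrac23\xi-3)P-\frac{2\xi^{5/2}e^{-\xi}}{3\Gamma_0}+e^{-2\xi}W,\\
W&=3+\tfrac{16}3\xi+\tfrac{14}3\xi^2+\tfrac83\xi^3-\tfrac89\xi^4+\tfrac{64}{45}\xi^5 .
\end{align*}
We have $M(0)=0$, so $\Phi_3$ does not depend on the free additive constant in $\omega$, as the scaling symmetry requires. Integration by parts gives $\Phi_3=AQ^2\int\omega'M\,dz=BQ^3$, with
\be
B=\frac{25\,{\cal J}}{54\pi^{3/2}},\qquad
{\cal J}=\int_0^\infty\! KM\,e^\xi\xi^{-5/2}d\xi .
\label{BJ}
\ee

The middle term of $M$ contributes $-1/(3\Gamma_0)$ to ${\cal J}$. The rest is the sum of
\begin{align*}
{\cal J}_1&=\int_0^\infty e^\xi\xi^{-5/2}(\tfrac23\xi-3)P^2d\xi,\\
{\cal J}_2&=\int_0^\infty e^{-\xi}\xi^{-5/2}\bigl[W+(\tfrac23\xi-3)U\bigr]P\,d\xi,\\
{\cal J}_3&=\int_0^\infty e^{-3\xi}\xi^{-5/2}\,UW\,d\xi .
\end{align*}
Their divergences at zero are half-integer powers that cancel in the sum, so we take the finite part of each.

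For ${\cal J}_1$, let $Y_a=\int_0^\infty e^\xi\xi^aP^2d\xi$. Integration by parts gives
\[
Y_{-3/2}-\tfrac32Y_{-5/2}=\frac5{\Gamma_0},\qquad
Y_{-1/2}-\tfrac12Y_{-3/2}=\frac{35}{4\Gamma_0}.
\]
Next use $P={\rm erfc}\sqrt\xi+e^{-\xi}\xi^{1/2}(\xi+\frac32)/\Gamma_0$ and $\int_0^\infty e^{t^2}{\rm erfc}^2t\,dt=\ln2/\sqrt\pi$. They give $Y_{-1/2}=(\frac32\ln2+\frac94+7)/\Gamma_0$, and hence
\[
{\cal J}_1=(\tfrac{26}3-4\ln2)/\Gamma_0 .
\]

In ${\cal J}_2$, the coefficients of $\xi^0,\ldots,\xi^6$ in the bracket are
\[
6,\ \tfrac{32}3,\ \tfrac{28}3,\ \tfrac{16}3,\ \tfrac{56}9,\ -\tfrac{32}9,\ \tfrac{32}{45}.
\]
The integrals $E_j=\int_0^\infty\xi^{j-5/2}e^{-\xi}P\,d\xi$ satisfy $E_4=\Gamma_0/2$ and $E_{j+1}=(j-\frac32)E_j-j!/(2^{j+1}\Gamma_0)$. Thus $E_j=c_j\Gamma_0+d_j/\Gamma_0$, where for $j=0,\ldots,6$
\begin{align*}
c_j&=\tfrac89,\ -\tfrac43,\ \tfrac23,\ \tfrac13,\ \tfrac12,\ \tfrac54,\ \tfrac{35}8,\\
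d_j&=\tfrac43,\ -\tfrac52,\ 1,\ \tfrac14,\ 0,\ -\tfrac34,\ -\tfrac92 .
\end{align*}
Summation gives ${\cal J}_2=8\Gamma_0/9-128/(15\Gamma_0)$.

In ${\cal J}_3$, the coefficients of $\xi^0,\ldots,\xi^{10}$ in $UW$ are
\begin{align*}
&-3,\ -\tfrac{34}3,\ -\tfrac{64}3,\ -\tfrac{80}3,\ -\tfrac{260}9,\ -\tfrac{200}9,\\
&-\tfrac{512}{45},\ -\tfrac{512}{135},\ \tfrac{448}{135},\ -\tfrac{128}{27},\ \tfrac{1024}{675}.
\end{align*}
The power $\xi^j$ contributes $3^{3/2-j}\Gamma(j-\frac32)$, so that ${\cal J}_3=2560\sqrt{3\pi}/6561$.

Adding the four parts, we find
\[
{\cal J}=\frac{2\sqrt\pi}3+\frac{2560\sqrt{3\pi}}{6561}-\frac{4+80\ln2}{15\sqrt\pi}\approx0.1434,
\]
which together with (\ref{BJ}) gives (\ref{B}).

\end{document}
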